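\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\full}{[[\sigma]]}

\begin{document}
\title[Conjugacy of Toeplitz systems over amenable groups]{A question of Sabok and Tsankov and the conjugacy problem for Toeplitz systems over amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabok and Tsankov asked whether the conjugacy relation of Toeplitz subshifts is hyperfinite over every residually finite amenable group. We show that the answer is negative. The relation is not even treeable over $\Z^2$, or over any finitely generated residually finite group which is not virtually cyclic. For free minimal subshifts we reach the same conclusion over every countable group which is neither locally finite nor virtually cyclic. In the direction of a conjecture of Thomas, we also show that the isomorphism relation of finitely generated simple amenable groups is not treeable.
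\end{abstract}
\maketitle

\section{Introduction}

Descriptive set theory makes it possible to prove that a class of objects has no classification of a prescribed kind. A classification problem is viewed as an equivalence relation on a standard Borel space, and a relation $E$ is \textbf{Borel-reducible} to a relation $F$ if some Borel map $f$ satisfies $x\mathrel{E}y\Leftrightarrow f(x)\mathrel{F}f(y)$. Many problems in algebra and dynamics give \textbf{countable} Borel equivalence relations, that is, Borel ones with countable classes. The simplest of these are the \textbf{smooth} relations, which reduce to equality of real numbers. They are followed by the \textbf{hyperfinite} relations, which are increasing unions of Borel equivalence relations with finite classes. A strictly larger class consists of the \textbf{treeable} relations, whose classes are the components of an acyclic Borel graph. At the top are the \textbf{universal} relations, to which every countable Borel equivalence relation reduces. We refer to \cite{JKL} for this hierarchy.

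The conjugacy of subshifts over a countable group $G$ is a countable Borel equivalence relation. It is universal for $G=\Z$ by a theorem of Clemens \cite{Clemens}, and for every $G$ which is not locally finite by a theorem of Gao, Jackson and Seward \cite{GJS}. More recently, Deka, Kwietniak, Peng and Sabok \cite{DKPS} proved that the conjugacy of $\Z$-subshifts with specification is not treeable, and Li \cite{Li} did the same for one-sided subshifts.

Much less is known for minimal subshifts. Gao, Jackson and Seward showed that the conjugacy of free minimal $G$-subshifts is not smooth if $G$ is infinite, and is hyperfinite if $G$ is locally finite. They asked for its complexity over an arbitrary group \cite[Problem 9.4.11]{GJS}. Sabok and Tsankov \cite{ST} took up this problem for \textbf{Toeplitz} subshifts, which are generated by configurations in which every entry repeats periodically. They proved that conjugacy is amenable for Toeplitz $\Z$-subshifts with separated holes, and that it is not hyperfinite for free Toeplitz subshifts over a non-amenable residually finite group. Later Gao, Li, Peng and Sun \cite{GLPS} proved hyperfiniteness for Toeplitz $\Z$-subshifts of topological rank two.

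The lower bound in \cite{ST} comes from an action of $G$ itself on the space of subshifts, so it gives nothing when $G$ is amenable. Accordingly, \cite[Question 1.3]{ST} asks whether the conjugacy of Toeplitz $\Z$-subshifts is hyperfinite, and continues:
\begin{center}
\textit{Is this true for an arbitrary residually finite, amenable group?}
\end{center}
We answer this second question in the negative.

\begin{theorem}\label{toeplitz}
Let $G$ be a countable residually finite group which is neither locally finite nor virtually abelian of torsion-free rank one. Then the conjugacy relation of free Toeplitz subshifts of $\{0,1\}^G$ is not treeable. In particular, it is not hyperfinite.
\end{theorem}

The theorem covers every finitely generated residually finite group which is not virtually cyclic. Amenable examples are $\Z^d$ for $d\ge2$, the Heisenberg group, the lamplighter group and the Grigorchuk group. In Theorem \ref{plane} we show that over $\Z^2$ one can even use regular Toeplitz subshifts, which are uniquely ergodic and have zero entropy. The question for $G=\Z$ is not settled here.

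Next, we drop the assumption of residual finiteness.

\begin{theorem}\label{minimal}
Let $G$ be a countable group which is neither locally finite nor virtually cyclic. Then the conjugacy relation of free minimal subshifts of $\{0,1\}^G$ is not treeable.
\end{theorem}

Together with \cite{GJS}, this shows that if $G$ is not virtually cyclic, then the conjugacy of free minimal $G$-subshifts is hyperfinite if and only if $G$ is locally finite. To our knowledge, it was not previously known to be non-hyperfinite over any amenable group.

The idea behind both theorems comes from \cite{DKPS}. There, a group of block codes in the style of \cite{BLR} permutes the words which lie between two occurrences of a marker $\#$. Choosing the allowed words at random produces a free measure-preserving action inside the conjugacy relation. This needs words of unbounded length, whereas in a minimal $\Z$-subshift a marker returns with bounded gaps. Over a larger group we write the words along disjoint finite paths, and let the long paths go around the short ones. (Paths planted in a minimal $\Z^2$-subshift were used by Elek and Monod \cite{EM} for a different purpose, to find a free group in a topological full group.) The main work is to find room for such paths over a general group.

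Finally, Thomas \cite{Thomas} used topological full groups of minimal $\Z$-subshifts to prove that the isomorphism of finitely generated simple amenable groups is not smooth. He conjectured that it is universal \cite[Conjecture 1.2]{Thomas}. We know of no published lower bound beyond non-smoothness. We do not prove the conjecture, but the same idea gives the following.

\begin{theorem}\label{groups}
The isomorphism relation of finitely generated simple amenable groups is not treeable.
\end{theorem}

\section{Notation and preliminaries}

Throughout, $G$ is a countably infinite group. A \textbf{system} is a nonempty compact metrizable zero-dimensional space $Z$ on which $G$ acts by homeomorphisms. It is \textbf{minimal} if all orbits are dense and \textbf{free} if all stabilizers are trivial. In a minimal system, every set with nonempty interior has finitely many translates which cover the space.

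A point $z$ is \textbf{uniformly recurrent} if for every neighborhood $O$ of $z$, finitely many left translates of $\{g:gz\in O\}$ cover $G$. This holds exactly when the orbit closure of $z$ is minimal. The point is \textbf{regularly recurrent} if each set $\{g:gz\in O\}$ contains a subgroup of finite index. Both properties are preserved by continuous equivariant maps.

For a finite alphabet $B$ we let $G$ act on $B^G$ by $(gx)(h)=x(hg)$. Composing configurations with $h\mapsto h^{-1}$ turns this into the convention of \cite{GJS,ST}. A \textbf{subshift} is a nonempty closed invariant subset of $B^G$. Two subshifts are \textbf{conjugate} if there is an equivariant homeomorphism between them. A configuration $x\in B^G$ is \textbf{Toeplitz} if it is regularly recurrent, that is, if every $h\in G$ lies in a coset of a finite-index subgroup on which $x$ is constant. The orbit closure of such an $x$ is a \textbf{Toeplitz subshift}. With the Vietoris topology, the free, the minimal and the Toeplitz subshifts form Borel sets \cite[Section 2]{ST}, and the map taking a configuration to its orbit closure is Borel.

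If $0\in B$, the \textbf{support} of $x\in B^G$ is $\{h:x(h)\ne0\}$. The letter $D$ always denotes a finite symmetric subset of $G$ containing $1$. A subset of $G$ is \textbf{$D$-separated} if it contains no distinct $h,h'$ with $h'\in Dh$.

Hyperfinite relations are treeable, and treeability passes to Borel subrelations and to restrictions to Borel sets \cite[Proposition 3.3]{JKL}. By a theorem of Adams and Spatzier \cite{AS}, the orbit relation of an a.e.\ free probability measure preserving action of a countably infinite group with property (T) is not treeable. (The general case follows from the ergodic one by passing to an ergodic component.) We write $\kk$ for the field with two elements. The groups $\SL_3(\Z)$ and $\SL_3(\kk[t])$ have property (T), since they are lattices in $\SL_3$ over a local field \cite{BHV}.

We will apply the argument of \cite[Sections 5 and 6]{DKPS} in the following form.

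\begin{lemma}\label{criterion}
Let $\Gamma$ be a countably infinite group with property (T) which acts by automorphisms on finite groups $M_1,M_2,\dots$. Assume that every $\gamma\neq1$ acts nontrivially on infinitely many of them, and put $\Omega=\prod_nM_n$. Let $E$ be a countable Borel equivalence relation on $Y$. If there is an injective Borel map $\theta\colon\Omega\to Y$ such that $\theta(w)\mathrel{E}\theta(\gamma w)$ for all $w\in\Omega$ and $\gamma\in\Gamma$, then $E$ is not treeable.
\end{lemma}
\begin{proof}
The action preserves the Haar measure of $\Omega$. If $\gamma$ acts nontrivially on $M_n$, then its fixed points form a proper subgroup, which contains at most half of $M_n$. So every $\gamma\ne1$ has a null set of fixed points in $\Omega$, and the orbit relation is not treeable. The map $\theta$ is a Borel isomorphism of this relation with a subrelation of the restriction of $E$ to the Borel set $\theta(\Omega)$.
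\end{proof}

\section{Thin rays}

The notion below describes a place in a system where arbitrarily long paths can always be found.

\begin{definition}
Let $Z$ be a free system and let $S\subseteq G$ be finite and symmetric. We view $Z$ as a graph in which $z$ is adjacent to $sz$ for $s\in S$. An \textbf{$S$-ray} is a sequence $(z_i)_{i\in\N}$ of distinct points with $z_{i+1}\in Sz_i$. It is \textbf{thin} if its closure is nowhere dense.
\end{definition}

\begin{lemma}\label{family}
Let $Z$ be a free system. Suppose that $\mathcal R$ is a nonempty family of clopen subsets of $Z$ such that
\begin{enumerate}
\item[(i)] every $W\in\mathcal R$ contains an $S$-ray;
\item[(ii)] for all $W\in\mathcal R$ and $z\in W$, some member of $\mathcal R$ is contained in $W\setminus\{z\}$.
\end{enumerate}
Then $Z$ contains a thin $S$-ray.
\end{lemma}
\begin{proof}
Choose $W_1\supseteq W_2\supseteq\cdots$ in $\mathcal R$ so that $W_n$ omits the $n$-th point of a countable dense set. Then $K=\bigcap_nW_n$ is closed and nowhere dense. Consider the pairs $(z,(s_i))\in Z\times S^\N$ for which the products $s_i\cdots s_1$, $i\ge0$, are distinct and all the points $s_i\cdots s_1z$ lie in $W_n$. These pairs form a nonempty compact set, which decreases with $n$. Since $Z$ is free, a pair in the intersection gives an $S$-ray in $K$.
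\end{proof}

\begin{lemma}\label{oneend}
If $S$ generates a one-ended subgroup $H$ of $G$, then every free system contains a thin $S$-ray.
\end{lemma}
\begin{proof}
Each $H$-orbit in $Z$ is a copy of the Cayley graph of $H$. Let $\mathcal R$ consist of the clopen sets which meet every $H$-orbit in a nonempty connected subgraph. Then $Z\in\mathcal R$. Fix $W\in\mathcal R$ and $z\in W$.

We first check that the inclusion of the graph $W\cap Hz$ into $Hz$ is a quasi-isometry. By compactness, finitely many $H$-translates of $W$ cover $Z$, so $W\cap Hz$ is coarsely dense in $Hz$. For $h\in H$ and $k\in\N$, the set of $y$ which are joined to $hy$ by a path of length at most $k$ inside $W$ is open. As $k$ varies, these sets cover the compact set $W\cap h^{-1}W$, so one value of $k$ suffices for each $h$. Thus the inclusion is a coarse equivalence of connected graphs, and hence a quasi-isometry. It follows that $W\cap Hz$ has exactly one end. In particular (i) holds.

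To prove (ii), let $I$ be the unique infinite component of $(W\cap Hz)\setminus\{z\}$. Its complement in $W\cap Hz$ is $Pz$ for a finite set $P\subseteq H$ containing $1$. Choose a finite $Q\subseteq H$ such that $Qz$ is a nonempty connected subset of $I$ containing all neighbors of $Pz$ in $I$. Choose a clopen neighborhood $O$ of $z$ such that the sets $hO$ for $h\in P\cup SP\cup Q$ are pairwise disjoint, and each of them is contained in $W$ or disjoint from $W$. Put $W'=W\setminus PO$.

For every $y\in O$, the set $Qy$ is a connected subset of $W'$, and every neighbor of $Py$ in $W$ lies in $Py\cup Qy$. Consider a path in $W$ between two points of $W'$. Each maximal part of it inside $PO$ stays in a single set $Py$, and is preceded and followed by points of $Qy$. We can therefore replace this part by a path in $Qy$. So $W'$ meets every $H$-orbit in a connected set. This set is nonempty, because an orbit which meets $PO$ contains some $Qy$. Hence $W'\in\mathcal R$, and Lemma \ref{family} applies.
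\end{proof}

\begin{lemma}\label{freegroup}
If $a,b\in G$ freely generate a free group $H$ and $S=\{a^{\pm1},b^{\pm1}\}$, then every free system contains a thin $S$-ray.
\end{lemma}
\begin{proof}
The $H$-orbits are trees, and balls below are taken in these trees. Call a path positive if each of its steps is given by $a$ or $b$. Positive paths are geodesic. Let $\mathcal R$ consist of the clopen sets $W$ for which there are $m\geq1$ and a nonempty $Y\subseteq W$ with the following property: every $y\in Y$ is the starting point of two different positive paths of length $m$ which lie in $W$ and end in $Y$. Then $Z\in\mathcal R$, and (i) follows by concatenating paths.

Fix such $W,m,Y$ and a point $z\in W$. By freeness there is a clopen neighborhood $O$ of $z$ which meets every ball of radius $3m$ at most once. Let $Y'$ be the set of $y\in Y$ such that the ball of radius $m$ around $y$ misses $O$.

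Take $y\in Y$, and let $y_1,y_2\in Y$ be the ends of its two paths. Let $P_i$ be the set of points within distance $3m$ of $y$ whose geodesic to $y$ contains $y_i$. The sets $P_1$ and $P_2$ are disjoint, so one of them, say $P_1$, misses $O$. The two paths starting at $y_1$ lie in $P_1$, and so do the balls of radius $m$ around their ends. These ends therefore belong to $Y'$, and in particular $Y'\ne\emptyset$. If $y\in Y'$, then the path from $y$ to $y_1$ also misses $O$. So $y$ is the starting point of two positive paths of length $2m$ which lie in $W\setminus O$ and end in $Y'$. Hence $W\setminus O\in\mathcal R$, and Lemma \ref{family} applies.
\end{proof}

\begin{proposition}\label{rays}
If $G$ has a finitely generated subgroup which is not virtually cyclic, then there is a finite symmetric $S\subseteq G$ such that every free system contains a thin $S$-ray.
\end{proposition}
\begin{proof}
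Such a subgroup has one end or infinitely many ends. In the second case it contains a free group of rank two, by Stallings' theorem \cite{Stallings}. Apply Lemma \ref{oneend} or Lemma \ref{freegroup}.
\end{proof}

We will also need to move a thin ray into a given clopen set.

\begin{lemma}\label{move}
If a free system $Z$ contains a thin $S$-ray and $V\subseteq Z$ satisfies $DV=Z$, then $V$ contains a thin $DSD$-ray.
\end{lemma}
\begin{proof}
Let $(z_i)$ be a thin $S$-ray with closure $K$, and choose $d_i\in D$ with $d_iz_i\in V$. The set of points $d_iz_i$ is infinite and is connected in the graph given by $DSD$, so it contains a ray by K\"onig's lemma. This ray lies in the closed nowhere dense set $DK$.
\end{proof}

\section{A class of minimal systems}

In this section we prepare the systems in which the words will be written. To end up with the alphabet $\{0,1\}$, we write only on a separated subset of $G$, which leaves space to encode each symbol.

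\begin{lemma}\label{binary}
For every $M\in\N$ there is $D$ with the following property. If $0\in B$ and $|B|\le M|D|^2$, then the subshift of all $x\in B^G$ with $D$-separated support admits a continuous equivariant injection $\kappa$ into $\{0,1\}^G$.
\end{lemma}
\begin{proof}
Let $F\subseteq G$ be a symmetric set of large finite size $n$ containing $1$, and put $D=F^4$. Suppose that a nonempty $P\subseteq F$ satisfies $Pg=P$ with $g\ne1$. Then $g\in F^2$, and $P$ is a union of cosets $h\langle g\rangle$ contained in $F$, of which there are at most $n/2$. So there are at most $n^22^{n/2}$ such sets $P$. Also, a nonempty set has at most $n$ right translates inside $F$. For large $n$ we have
\[
(2^n-1-n^22^{n/2})/n\ge Mn^8\ge M|D|^2.
\]
We can therefore choose nonempty sets $F_b\subseteq F$ for $b\in B\setminus\{0\}$ such that the set $F_bh$ determines the pair $(b,h)$.

Let $\kappa(x)$ be the indicator function of the union of the pieces $F_{x(h)}h$, where $h$ ranges over the support of $x$. This map is continuous and equivariant. Since the support of $x$ is $F^4$-separated, two elements $p,p'$ of the union belong to the same piece if and only if $p'\in F^2p$. Thus $\kappa(x)$ determines the pieces, and they determine $x$.
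\end{proof}

\begin{definition}
A \textbf{$D$-marked system} is a minimal system $Z$ with a continuous function $c\colon Z\to\{0,1,2\}$ such that
\begin{enumerate}
\item[(i)] the set $V=\{z:c(z)\ne0\}$ satisfies $DV=Z$, and $dV\cap V=\emptyset$ for $d\in D\setminus\{1\}$;
\item[(ii)] the subshift consisting of the configurations $(c(hz))_{h\in G}$, $z\in Z$, is free.
\end{enumerate}
\end{definition}

A $D$-marked system is free by (ii). Suppose that the support $V_0$ of $x\in\{0,1,2\}^G$ is $D$-separated and satisfies $DV_0=G$. Both conditions pass to the orbit closure of $x$. Hence any free minimal subshift of this orbit closure is $D$-marked by $c(z)=z(1)$.

The proof of the next lemma adapts the construction of free subshifts given by Aubrun, Barbieri and Thomass\'e \cite{ABT}.

\begin{lemma}\label{marked}
For every $D$ there exists a $D$-marked system.
\end{lemma}
\begin{proof}
Let $V_0\subseteq G$ be a maximal $D$-separated set, so that $DV_0=G$. Put $x=0$ outside $V_0$, and choose the values on $V_0$ independently and uniformly from $\{1,2\}$. Enumerate $G\setminus\{1\}$ as $g_1,g_2,\dots$. Fix a large integer $k$, and let $T_n$ be a union of $3kn$ pairwise disjoint right translates of $D$. For $h\in G$ consider the event
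\[
\mathcal B(n,h):\qquad x(sh)=x(sg_nh)\ \text{ for all }s\in T_n.
\]
Every right translate of $D$ meets $V_0$, so $sh\in V_0$ for at least $3kn$ elements $s\in T_n$. Each pair $\{sh,sg_nh\}$ meets at most two other such pairs. We can thus select $kn$ disjoint pairs with $sh\in V_0$, and the probability of $\mathcal B(n,h)$ is at most $2^{-kn}$.

For every $m$, the event $\mathcal B(n,h)$ shares a coordinate with at most $4|T_n||T_m|$ of the events $\mathcal B(m,h')$. Put $p_n=2^{-kn/2}$. Since $1-p\ge2^{-2p}$ for $0\le p\le1/2$, we have
\[
\log_2\prod_m(1-p_m)^{4|T_n||T_m|}\ge-72k^2|D|^2n\sum_m m2^{-km/2}\ge-kn/2
\]
for all $n$, provided $k$ is large enough. So $2^{-kn}\le p_n\prod_m(1-p_m)^{4|T_n||T_m|}$. By the Lov\'asz local lemma \cite[Lemma 5.1.1]{AlonSpencer} and compactness, some $x$ avoids all the events. Every $z$ in its orbit closure differs from $g_nz$ somewhere on $T_n$. The orbit closure is therefore free, and any minimal subshift of it is as required.
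\end{proof}

For residually finite groups we use a standard Toeplitz construction; compare \cite[Section 4]{ST}.

\begin{lemma}\label{markedtoeplitz}
Let $N_0>N_1>\cdots$ be a strictly decreasing sequence of finite-index normal subgroups of $G$ with trivial intersection. For every $D$ there exists a $D$-marked system which factors onto every $G/N_n$ and in which the regularly recurrent points are comeager.
\end{lemma}
\begin{proof}
After omitting finitely many terms we have $N_0\cap D=\{1\}$, so every coset of $N_0$ is $D$-separated. Let $V_0\supseteq N_0$ be maximal among the $D$-separated unions of cosets of $N_0$. Then $DV_0=G$. Choose cosets $C_n$ of $N_n$ with $N_0=C_0\supseteq C_1\supseteq\cdots$ and $\bigcap_nC_n=\emptyset$. Define $x$ to be $0$ outside $V_0$ and $1$ on $V_0\setminus C_0$. On $C_n\setminus C_{n+1}$ let it be $1$ for odd $n$ and $2$ for even $n$. Then $x$ is constant on every coset of $N_n$ other than $C_n$. So $x$ is Toeplitz and its orbit closure $Z$ is minimal.

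Fix $n$ and $z\in Z$. Write $z$ as a limit of points $g_kx$ with all $g_k$ in one coset $gN_{n+2}$. Then $z$ agrees with $gx$ outside $C_{n+2}g^{-1}$. Consequently there is exactly one coset of $N_n$ on which $z$ is not constant, namely $C_ng^{-1}$. Denote it by $C_n(z)$. Being non-constant on a given coset is an open condition, so $z\mapsto C_n(z)^{-1}$ is a continuous equivariant map onto $G/N_n$. Since the $N_n$ are normal and intersect trivially, $Z$ is free, and hence $D$-marked.

A point $z\in Z$ is Toeplitz unless some $h\in G$ belongs to all the sets $C_n(z)$. For fixed $h$ this is a closed condition which fails on the dense orbit of $x$. So the Toeplitz points are comeager.
\end{proof}

\begin{proposition}\label{base}
Suppose that $G$ is neither locally finite nor virtually cyclic. There is a finite symmetric $S\subseteq G$ such that for every $D$ some $D$-marked system contains a thin $S$-ray. If $G$ is residually finite and not virtually abelian of torsion-free rank one, then this system can be chosen so that its regularly recurrent points are comeager.
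\end{proposition}
\begin{proof}
If some finitely generated subgroup is not virtually cyclic, combine Proposition \ref{rays} with Lemma \ref{marked} or Lemma \ref{markedtoeplitz}. Assume now that all finitely generated subgroups are virtually cyclic. Then $G$ has an element $a$ of infinite order, and $C=\langle a\rangle$ has infinite index. Put $S=\{a,a^{-1}\}$. It is enough to find a $D$-marked system with a nowhere dense $C$-orbit.

For $g\notin C$ consider the graph on the right cosets of $C$ with the edges $\{Ch,Cgh\}$, $h\in G$. It has no loops, and it has bounded degree because $C$ has finite index in $\langle a,g\rangle$. So it has a proper coloring by a finite set $B_g$. This means that the subshift
\[
Y_g=\{y\in B_g^G: y(ah)=y(h)\ne y(gh)\text{ for all }h\in G\}
\]
is nonempty. Let $Z_0$ be given by Lemma \ref{marked}, and let $Z$ be a minimal subsystem of $Z_0\times\prod_{g\notin C}Y_g$. It is $D$-marked through its first coordinate. Evaluating the other coordinates at $1$ gives a continuous map $\pi\colon Z\to\prod_gB_g$ such that $\pi(gz)=\pi(z)$ if and only if $g\in C$. Fix $z\in Z$ and let $K$ be the closure of $Cz$, so that $\pi$ is constant on $K$. If $K$ had nonempty interior, we would have $Z=FK$ for a finite $F\subseteq G$. But $gz\in fK$ implies $f^{-1}g\in C$. This would give $G=FC$, a contradiction.

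Suppose next that $G$ is residually finite. If the indices $[G:CN]$ are bounded as $N$ ranges over the finite-index normal subgroups, let $G_0=CN_*$ have the largest index. Then $G_0=CN$ for all such $N\le N_*$, so all the quotients $G_0/N$ are cyclic. Hence $G_0$ is abelian. It contains $\Z$ but not $\Z^2$, so it has torsion-free rank one, and this case was excluded. We can thus apply Lemma \ref{markedtoeplitz} to a sequence with $[G:CN_n]\to\infty$. Let $K$ be the closure of a $C$-orbit in the resulting system $Z$. If $Z=FK$ with $F$ finite, then projecting to $G/N_n$ gives $[G:CN_n]\le|F|$ for all $n$. So $K$ is nowhere dense.
\end{proof}

\section{Classification of Toeplitz and minimal subshifts}\label{sec:main}

Put $A=\kk^3$ and $\Gamma=\SL_3(\kk[t])$. We identify a word $v=v(0)\dots v(n-1)\in A^n$ with the element $\sum_iv(i)t^i$ of $(\kk[t]/(t^n))^3$. Then $\Gamma$ acts on $A^n$ by automorphisms, and every $\gamma\ne1$ acts nontrivially for all large $n$. If $\gamma=\sum_{j=0}^r\gamma_jt^j$, where the $\gamma_j$ are matrices over $\kk$, then
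\begin{equation}\label{local}
(\gamma v)(i)=\sum_{j=0}^{\min(i,r)}\gamma_j\,v(i-j).
\end{equation}
So $\gamma$ acts on words of all lengths by a single local rule, as do the $\#$-preserving automorphisms of \cite{DKPS}. Let $\Omega=\prod_{n\ge1}A^n$.

Assume that $G$ is neither locally finite nor virtually cyclic. Take $S$ from Proposition \ref{base}, and then $D$ from Lemma \ref{binary} with $M=67|S|$. Let $(Z,c)$ be a $D$-marked system with a thin $S$-ray, and put $V=\{z:c(z)\neq 0\}$ and $T=DSD$. By Lemma \ref{move} there is a closed nowhere dense set $K\subseteq V$ which contains a $T$-ray. By the Baire category theorem we can fix a point $z_*\in Z\setminus GK$. Under the assumptions of Theorem \ref{toeplitz}, we choose $Z$ and $z_*$ so that $z_*$ is regularly recurrent.

\begin{lemma}\label{towers}
There are nonempty clopen sets $U_n\subseteq Z$ and elements $g_{n,i}\in G$, for $n\ge1$ and $0\le i<n$, such that
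\begin{enumerate}
\item[(i)] the sets $g_{n,i}U_n$ are pairwise disjoint subsets of $V$;
\item[(ii)] $g_{n,i-1}g_{n,i}^{-1}\in T$ for $0<i<n$;
\item[(iii)] every point of $Gz_*$ has a neighborhood which meets only finitely many of the sets $g_{n,i}U_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Enumerate $Gz_*$ as $z_1,z_2,\dots$. Along with the $U_n$ we construct clopen sets $V=W_0\supseteq W_1\supseteq\cdots$ containing $K$. Suppose that $W_{n-1}$ is given. Write the first $n$ points of a $T$-ray in $K$ as $g_{n,0}y,\dots,g_{n,n-1}y$. This gives (ii). The set of $z$ such that $g_{n,i}z\in W_{n-1}$ for all $i<n$ is open and contains $y$, so it contains some $z\in Gz_*$. The points $g_{n,i}z$ are distinct and lie outside $K$. Choose a clopen neighborhood $U_n$ of $z$ such that the sets $g_{n,i}U_n$ are pairwise disjoint subsets of $W_{n-1}\setminus K$. To obtain $W_n$, remove from $W_{n-1}$ these sets and a clopen neighborhood of $z_n$ disjoint from $K$. That neighborhood misses $g_{m,i}U_m$ for all $m>n$, which gives (iii).
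\end{proof}

We now write a word of length $n$ along each path $g_{n,0}z,\dots,g_{n,n-1}z$ with $z\in U_n$. Consider the alphabet
\[
B=\{0,1,2\}\cup\big(\{1,2\}\times(T\cup\{\#\})\times\{0,1\}\times A\big).
\]
We have $|B|\le 3+32(|S||D|^2+1)\le M|D|^2$. The last three entries of a quadruple are called its \textbf{pointer}, \textbf{flag} and \textbf{letter}. For $w=(w_n)\in\Omega$ define $f_w\colon Z\to B$ by
\[
f_w(z)=\begin{cases}
(c(z),\,p_{n,i},\,e_{n,i},\,w_n(i)),&\text{if }z\in g_{n,i}U_n,\\
c(z),&\text{if $z$ is in none of these sets}.
\end{cases}
\]
Here $p_{n,0}=\#$ and $p_{n,i}=g_{n,i-1}g_{n,i}^{-1}$ for $i>0$, while $e_{n,i}=1$ exactly when $i=n-1$. Define $x_w\in B^G$ by $x_w(h)=f_w(hz_*)$, and let $X_w$ be the orbit closure of $x_w$.

If a configuration has a pointer $p\in T$ at $h$, we call $ph$ the \textbf{predecessor} of $h$. When $hz_*\in g_{n,i}U_n$ with $i>0$, the predecessor $h'$ of $h$ in $x_w$ satisfies $h'z_*\in g_{n,i-1}U_n$.

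\begin{proposition}\label{isminimal}
The subshift $X_w$ is free and minimal, and its elements have $D$-separated supports. If $z_*$ is regularly recurrent, then $X_w$ is Toeplitz.
\end{proposition}
\begin{proof}
By Lemma \ref{towers}(iii), the function $f_w$ is constant near every point of $Gz_*$. Hence for every finite $F\subseteq G$ there is a neighborhood $O$ of $z_*$ such that $f_w(hz)=f_w(hz_*)$ for all $h\in F$ and $z\in O$. If $gz_*\in O$, then $gx_w$ and $x_w$ agree on $F$. So $x_w$ inherits uniform recurrence from $z_*$, and likewise regular recurrence.

Forgetting pointers, flags and letters does not change supports. It maps $X_w$ equivariantly into the subshift of the configurations $(c(hz))_{h\in G}$. This subshift is free and its elements have $D$-separated supports, so the same is true of $X_w$.
\end{proof}

\begin{proposition}\label{injective}
The map $w\mapsto X_w$ is Borel and injective.
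\end{proposition}
\begin{proof}
It is Borel because $w\mapsto x_w$ is continuous. Say that a word $v\in A^n$ is displayed in $x\in B^G$ if there are sites $h_0,\dots,h_{n-1}$ such that $h_0$ has pointer $\#$, the site $h_{n-1}$ has flag $1$, each $h_{i-1}$ is the predecessor of $h_i$, and the letter at $h_i$ is $v(i)$. This is an open invariant condition on $x$. So $v$ is displayed in some element of $X_w$ if and only if it is displayed in $x_w$.

A site $h$ with flag $1$ in $x_w$ satisfies $hz_*\in g_{m,m-1}U_m$ for some $m$. Its chain of predecessors reaches $\#$ after exactly $m-1$ steps and carries the word $w_m$. Every $m$ occurs, since the orbit of $z_*$ meets $U_m$. Thus $w_n$ is the unique word of length $n$ displayed in $X_w$.
\end{proof}

\begin{proposition}\label{conjugate}
For all $w\in\Omega$ and $\gamma\in\Gamma$, the subshifts $X_w$ and $X_{\gamma w}$ are conjugate.
\end{proposition}
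\begin{proof}
Write $\gamma=\sum_{j=0}^r\gamma_jt^j$ and define $\Phi_\gamma\colon B^G\to B^G$ as follows. Only letters are changed. At a site $h_0$ which carries a quadruple, follow the predecessors $h_1,h_2,\dots$ for as long as they exist and carry quadruples, but for at most $r$ steps. If the letters at $h_0,\dots,h_k$ are $a_0,\dots,a_k$, then the new letter at $h_0$ is $\sum_{j\le k}\gamma_ja_j$.

The map $\Phi_\gamma$ is continuous and equivariant. By \eqref{local} we have $\Phi_\gamma(x_w)=x_{\gamma w}$, and in the same way $\Phi_{\gamma^{-1}}(x_{\gamma w})=x_w$. The two maps are therefore mutually inverse on the orbits of $x_w$ and $x_{\gamma w}$, and by continuity also on their closures.
\end{proof}

\begin{proof}[Proof of Theorems \ref{toeplitz} and \ref{minimal}]
Let $\kappa$ be the map from Lemma \ref{binary} and put $\theta(w)=\kappa(X_w)\subseteq\{0,1\}^G$. This subshift is conjugate to $X_w$. By Proposition \ref{isminimal} it is free and minimal, and under the assumptions of Theorem \ref{toeplitz} it is Toeplitz. By Propositions \ref{injective} and \ref{conjugate}, the map $\theta$ is Borel and injective, and it sends each $\Gamma$-orbit into a conjugacy class. Both theorems now follow from Lemma \ref{criterion}.
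\end{proof}

\section{A direct proof for $\Z^2$ and a strengthening}

Over $\Z^2$ the paths can be horizontal, and the construction becomes explicit. A Toeplitz configuration on $\Z^2$ is \textbf{regular} if for every $\varepsilon>0$ there is a finite-index subgroup such that the configuration is constant on all but a proportion $\varepsilon$ of its cosets. Its orbit closure is then called regular as well. It is uniquely ergodic and measurably isomorphic to an odometer, so it has zero entropy; see \cite{Cortez}.

\begin{theorem}\label{plane}
There is a Borel set of free regular Toeplitz subshifts of $\{0,1\}^{\Z^2}$ on which conjugacy is not treeable.
\end{theorem}
\begin{proof}
We arrange periodic rows according to the ternary Oxtoby pattern of \cite{Williams}, which is also used in \cite[Section 8]{DKPS}. For $j\in\Z$ let $n(j)$ be the largest $n\geq 1$ such that $3^{n-1}$ divides $2j+1$. For $w\in\prod_{n\ge1}A^{3^n}$ put
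\[
y_w(i,j)=\big(e,\ w_n(i\bmod 3^n)\big)\in\{0,1\}\times A,\qquad n=n(j),
\]
where the flag $e$ equals $1$ exactly when $3^n$ divides $i$. The rows with $n(j)>n$ form one residue class modulo $3^n$. Outside these rows, $y_w$ is constant on the cosets of $3^n\Z^2$. So $y_w$ is a regular Toeplitz configuration. Let $Y_w$ be its orbit closure.

Fix $n$ and $y\in Y_w$. Outside one residue class of rows modulo $3^n$, the point $y$ agrees with a translate of $y_w$ on its rows of level at most $n$. In the remaining rows, flags equal to $1$ are at least $3^{n+1}$ apart. Hence the rows of $y$ in which consecutive such flags are exactly $3^n$ apart form two residue classes modulo $3^n$. All these rows are equal, and they carry the word $w_n$ starting at each flag $1$. This shows that $Y_w$ determines $w$. It also shows that $Y_w$ is free. Indeed, a nonzero translation of $\Z/3^n\Z$ preserves no two-element set, so a vector fixing $y$ must lie in $3^n\Z^2$ for every $n$.

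The rule \eqref{local}, applied along each row and restarted at each flag $1$, is a block code which takes $y_w$ to $y_{\gamma w}$. As in Proposition \ref{conjugate}, it conjugates $Y_w$ to $Y_{\gamma w}$.

To pass to two symbols, take $D$ and $\kappa$ from Lemma \ref{binary} with $M=17$, and take $k$ such that $k\Z^2$ is $D$-separated. Move the symbol at $(i,j)$ to $(ki,kj)$, fill the other sites with a new symbol $0$, apply $\kappa$ and take the orbit closure. This procedure is Borel. It preserves freeness, conjugacy and the property of being regular Toeplitz, and it keeps distinct subshifts distinct. Lemma \ref{criterion} completes the proof.
\end{proof}

\section{Finitely generated simple amenable groups}

A group with an ordered generating set of size $m$ is identified with a normal subgroup of the free group of rank $m$. In the resulting space of finitely generated groups, the simple amenable groups form a Borel set, and isomorphism is a countable Borel equivalence relation; see \cite{Thomas}.

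Fix an infinite minimal $\Z$-subshift $(X,\sigma)$. Its \textbf{topological full group} $\full$ consists of the homeomorphisms of $X$ which agree near each point with a power of $\sigma$. It is amenable by the theorem of Juschenko and Monod \cite{JM}. Its commutator subgroup $\Lambda$ is simple and finitely generated by results of Matui \cite{Matui}. We say that a homeomorphism is \textbf{supported} in a set if it is the identity outside that set. Every nonempty open set contains five disjoint translates of some nonempty clopen set. Permuting them by powers of $\sigma$ gives a copy of the alternating group $\mathrm{Alt}(5)$ supported in the open set. This copy lies in $\Lambda$ because it is perfect.

As in Section \ref{sec:main}, we store the $n$-th coordinate of a parameter on a tower of height $n$. This time the towers converge to a point, and the parameter defines new generators which we add to $\Lambda$. Simple amenable groups with such a singular point appear in the work of Nekrashevych \cite{Nek} and of Kionke and Schesler \cite{KS}. Amenability will come from the following special case of a theorem of Juschenko, Nekrashevych and de la Salle, which applies because $\full$ is amenable.

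\begin{theorem}[{\cite[Theorem 3.1]{JNS}}]\label{jns}
Let $H$ be a finitely generated group of homeomorphisms of $X$. Call a point singular for $h\in H$ if $h$ agrees with no power of $\sigma$ near that point. Suppose that
\begin{enumerate}
\item[(i)] every generator has finitely many singular points;
\item[(ii)] the Schreier graph of the $H$-orbit of every singular point is recurrent;
\item[(iii)] for every $x\in X$, the germs at $x$ of the elements of $H$ fixing $x$ form an amenable group.
\end{enumerate}
Then $H$ is amenable.
\end{theorem}

Fix $\xi\in X$ and a clopen neighborhood $U$ of $\xi$ such that $U,\sigma U,\dots,\sigma^4U$ are pairwise disjoint. Choose pairwise disjoint nonempty clopen sets $O_n\subseteq U\setminus\{\xi\}$, $n\ge2$, such that every neighborhood of $\xi$ contains all but finitely many of them. For each $n$ pick $y_n\in O_n$ outside the orbit of $\xi$, and integers
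\[
0=k_{n,0}<\dots<k_{n,n-1}=L_n\quad\text{with}\quad\sigma^{k_{n,i}}y_n\in O_n.
\]
Put $R_n=2^nnL_n^2$. Choose a clopen neighborhood $V_n$ of $y_n$ so small that $\sigma^{k_{n,i}}V_n\subseteq O_n$ for all $i$, and that the sets $\sigma^jV_n$ with $|j|\le R_n$ are pairwise disjoint and do not contain $\xi$. Let $c_n\in\full$ be the element of order $n$ which permutes the sets $\sigma^{k_{n,i}}V_n$ cyclically, by the corresponding powers of $\sigma$, and is the identity elsewhere.

Let $P=\prod_{n\ge2}\Z/n\Z$. For $u\in P$, let $a(u)$ be equal to $c_n^{u(n)}$ on each $O_n$ and to the identity elsewhere. Then $a$ is a continuous homomorphism from $P$ to $\mathrm{Homeo}(X)$. Each $a(u)$ is supported in $U$, fixes $\xi$, and has no singular point other than $\xi$. For distinct $j,k\in\{0,\dots,4\}$ put
\[
b_{jk}(u)=\sigma^ja(u)\sigma^{-j}\cdot\sigma^ka(-u)\sigma^{-k}.
\]
The two factors have disjoint supports, so $b_{jk}$ is also a homomorphism. For $w=(w_1,w_2,w_3)\in P^3$ define the finitely generated group
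\[
\Lambda_w=\langle\Lambda,\ b_{01}(w_1),\ b_{01}(w_2),\ b_{01}(w_3)\rangle.
\]

\begin{lemma}\label{simple}
The group $\Lambda_w$ is simple.
\end{lemma}
\begin{proof}
Let $N$ be a normal subgroup containing some $g\neq1$. We use the standard double commutator argument. Choose a nonempty open set $O$ with $gO\cap O=\emptyset$, and non-commuting $p,q\in\Lambda$ supported in $O$. The element $gp^{-1}g^{-1}$ commutes with $p$ and $q$, so $[p,q]=[[p,g],q]\in N$. As $\Lambda$ is simple, we get $\Lambda\le N$.

Fix $u\in\{w_1,w_2,w_3\}$. The elements $b_{01}(u)$, $b_{12}(u)$ and $b_{02}(u)$ are conjugate under the copy of $\mathrm{Alt}(5)$ in $\Lambda$ which permutes $U,\dots,\sigma^4U$. They therefore belong to $\Lambda_w$ and have the same image in $\Lambda_w/N$. Since $b_{01}(u)b_{12}(u)=b_{02}(u)$, this image is trivial. Hence $N=\Lambda_w$.
\end{proof}

\begin{lemma}\label{amenable}
The group $\Lambda_w$ is amenable.
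\end{lemma}
\begin{proof}
We verify the assumptions of Theorem \ref{jns}. The generators preserve every $\sigma$-orbit, and they can be singular only at $\xi$ and $\sigma\xi$. This gives (i), and shows that all singular points of elements of $\Lambda_w$ lie in the $\sigma$-orbit of $\xi$. Outside this orbit the groups of germs are trivial. By induction on word length, the germ of any element of $\Lambda_w$ at $\sigma^k\xi$ is the germ of $\sigma^la(u)\sigma^{-k}$ for some $l\in\Z$ and $u\in P$. If the element fixes $\sigma^k\xi$, then $l=k$. So the group of germs at this point is abelian, which gives (iii).

For (ii), identify $\sigma^k\xi$ with $k\in\Z$, and consider the graph on $\Z$ defined by the generators. Put $f_m(k)=\max(0,1-|k|/m)$. These functions have finite support and converge pointwise to $1$. By the Dirichlet criterion for recurrence \cite[Theorem 2.12]{Woess}, it suffices to show that the sum of $|f_m(k)-f_m(k')|^2$ over all edges $\{k,k'\}$ tends to $0$.

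A generator of $\Lambda$ moves integers by a bounded amount, so it contributes $O(1/m)$. Consider $b_{01}(u)$ and put $J_n=\{k:\sigma^k\xi\in V_n\}$. Apart from loops, this generator gives at most $2n$ edges for each $n$ and each $k\in J_n$. These edges lie in $[k,k+L_n+1]$ and have length at most $L_n$. The elements of $J_n$ are more than $R_n$ away from each other and from $0$, and $R_n\ge2L_n+2$. So the edges belonging to $k$ can meet $[-m,m]$ only if $|k|\le2m$, and there are at most $4m/R_n$ such $k\in J_n$. The contribution of $b_{01}(u)$ is therefore at most
\[
\sum_{n\ge2}\frac{4m}{R_n}\cdot2n\cdot\frac{L_n^2}{m^2}=\frac8m\sum_{n\ge2}2^{-n}=\frac4m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Fix a finite generating tuple of $\Lambda$. Let $\theta(w)$ be the group $\Lambda_w$, marked by this tuple followed by $b_{01}(w_1),b_{01}(w_2),b_{01}(w_3)$. It is simple and amenable by Lemmas \ref{simple} and \ref{amenable}. The set of $w$ for which a given word in the generators is trivial is closed, so $\theta$ is Borel.

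Suppose that $\theta(w)=\theta(w')$. Then there is an isomorphism $\Lambda_w\to\Lambda_{w'}$ which fixes $\Lambda$ pointwise and takes each $b_{01}(w_i)$ to $b_{01}(w_i')$. Fix $i$ and $n$, and choose $p\in\Lambda\setminus\{1\}$ supported in $V_n$. The element
\[
b_{01}(w_i)\,p\,b_{01}(w_i)^{-1}=c_n^{w_i(n)}\,p\,c_n^{-w_i(n)}
\]
belongs to $\Lambda$, since $\Lambda$ is normal in $\full$. It is therefore equal to $b_{01}(w'_i)\,p\,b_{01}(w'_i)^{-1}$. This nontrivial element is supported both in $c_n^{w_i(n)}V_n$ and in $c_n^{w'_i(n)}V_n$, so $w_i(n)=w_i'(n)$. Thus $\theta$ is injective.

The group $\SL_3(\Z)$ acts on $P^3=\prod_{n\ge2}(\Z/n\Z)^3$, and every $\gamma\ne1$ acts nontrivially on all but finitely many factors. The triples $w$ and $\gamma w$ generate the same subgroup of $P$. Since $b_{01}$ is a homomorphism, we have $\Lambda_{\gamma w}=\Lambda_w$. So $\theta(w)$ and $\theta(\gamma w)$ are two markings of the same group, and Lemma \ref{criterion} applies.
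\end{proof}

\section{Remarks and questions}

The proof of Lemma \ref{criterion} gives a probability measure such that $E$ is not treeable on any conull set. By the theorem of Connes, Feldman and Weiss \cite{CFW}, none of the relations in Theorems \ref{toeplitz}, \ref{minimal}, \ref{groups} and \ref{plane} is amenable.

Our construction of subshifts does not work over $\Z$. Finitely many translates of a ray in a minimal $\Z$-system cover a half-orbit, which is dense, so no ray is thin. The first part of \cite[Question 1.3]{ST} is thus left open, as the main case of the following.

\begin{question}
Let $G$ be a residually finite countable group which is virtually abelian of torsion-free rank one, for instance $\Z$ or $\Z[1/2]$. When is the conjugacy of Toeplitz $G$-subshifts hyperfinite?
\end{question}

All our lower bounds come from a.e.\ free actions. A universal relation is not Borel-reducible to the orbit relation of a free action of a countable group \cite{ThomasPopa}, so the next step towards the conjecture of Thomas would be a negative answer to the question below.

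\begin{question}
Is the isomorphism relation of finitely generated simple amenable groups Borel-reducible to the orbit relation of a free Borel action of a countable group?
\end{question}

\end{document}
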